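# The landfall category recovers the manifold up to homeomorphism

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kirwan and Nanda attach a topological category $\mathcal L$ to a system of isolating blocks for an analytic gradient flow on a compact manifold $X$. They prove that $B\mathcal L$ is simple homotopy equivalent to $X$. We prove that, for blocks in general position, $B\mathcal L$ is *homeomorphic* to $X$. This holds for every $C^1$ flow and every Morse decomposition, without perturbing the flow. The homeomorphism fixes the blocks and respects the down-set filtrations. It can be made equivariant for smooth flows, and it yields a PL homeomorphism in the analytic gradient case. For arbitrary continuous flows on compact metric spaces we obtain a filtered homotopy equivalence. Two examples show that a condition on the blocks is necessary.

## 1. Introduction

### 1.1 Known results

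Cohen, Jones and Segal [CJS] proposed recovering a closed manifold from the category of broken gradient lines of a Morse function. For Morse–Smale flows in standard form near the critical points, the classifying space of this category is homeomorphic to the manifold. See [CL, §1] and [F, §1.2.2] for the history and completion of the proof. Without the Smale condition, Calle and Liu [CL] prove a homotopy equivalence when the compactified moduli spaces are locally contractible, and they give a counterexample in general. For compact Lie group actions, where invariant Morse–Smale pairs need not exist, Côté and Kartal [CK] recover a stable equivariant homotopy type.

For degenerate functions, the best result I know is the main theorem of Kirwan and Nanda.

> **Theorem** [KN, Theorems 2.15 and 2.16]. Let $f$ be a real-analytic function on a compact analytic Riemannian manifold $X$. Let $\mathcal L$ be the landfall category of a tight subanalytic block system around the components of $\operatorname{Crit}f$. Then the evaluation map $B\mathcal L\to X$ is a simple homotopy equivalence, and so is its restriction over each down-set of the flow order.

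We strengthen the conclusion to a homeomorphism, and we remove both the analyticity and the gradient assumptions.

### 1.2 Definitions

Let $\phi$ be a continuous flow on a compact metric space $X$. Let $\preceq$ be a partial order on $P=\{1,\dots,n\}$, numbered so that $q\prec p$ implies $q<p$.

A *Morse decomposition* is a family of disjoint nonempty compact invariant sets $S_p$ such that every other orbit has its $\alpha$-limit set in some $S_p$ and its $\omega$-limit set in some $S_q$ with $q\prec p$. The dynamics inside the $S_p$ is arbitrary.

A *block system* is a family of disjoint nonempty compact sets $N_p$, with union $N$, such that:

- **(B1)** Every orbit meets the interior $N^\circ$.
- **(B2)** Each set $\{t:\phi_tx\in N_p\}$ is an interval, possibly empty or a point, and $\phi_tx\in N_p^\circ$ for $t$ in its interior.
- **(B3)** If $x\in N_p$ and $\phi_tx\in N_q$ with $t\ge0$, then $q\preceq p$.

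The tight block systems of [KN] are examples. We say that a Morse decomposition has *arbitrarily tight* block systems of some kind if they can be chosen with $S_p\subset N_p^\circ$ and with $N_p$ inside any prescribed neighbourhood of $S_p$.

Put $G=X\setminus N^\circ$. For $z\in G$, the *passage* $\gamma(z)$ is the maximal orbit segment in $G$ through $z$. For $z\in N^\circ$, put $\gamma(z)=\{z\}$.

The *landfall category* $\mathcal L$ is the nonunital topological category with object space $N$ whose morphisms are the pairs $(x,y)\in N\times N$ with $y$ strictly after $x$ on one passage. This is [KN, Definition 2.1]. Its classifying space $B\mathcal L$ is the realisation of its semi-simplicial nerve. A point of $B\mathcal L$ is a formal convex combination $\sum\lambda_p[x_p]$ of points $x_p\in N_p$ on a common $\gamma(z)$. If $x_p=\phi_{t_p}z$ along $\gamma(z)$, evaluation is
$$\operatorname{Ev}\Big(\sum\lambda_p[x_p]\Big)=\phi_{\sum\lambda_pt_p}(z).$$

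For a down-set $A\subset P$, let $B\mathcal L_A$ consist of the combinations with all labels in $A$, and let $X_A=\phi_{[0,\infty)}(\bigcup_{p\in A}N_p)$. A map or homotopy is *filtered* if it respects these subspaces for every $A$.

Set $s_p(x)=1$ if the orbit of $x$ meets $N_p^\circ$, set $s_p(x)=-1$ if it misses $N_p$, and set $s_p(x)=0$ otherwise. The *rim* of $N_p$ is $K_p=N_p\cap\{s_p=0\}$. The *wall* $W_p$ is the union of the passages through $K_p$.

Now let $X$ be a closed smooth manifold and let $\phi:\mathbb R\times X\to X$ be $C^1$. A block system is *transverse* if:

- **(T1)** Each $K_p$ lies in a $C^1$ hypersurface $\Sigma_p$ that is transverse to the flow and is met at most once by each orbit. There is a $C^1$ function $u_p$ on $\Sigma_p$ whose sign is $s_p$. We extend $u_p$ to the open set $\phi_{\mathbb R}(\Sigma_p)$ by making it constant on orbits.
- **(T2)** At each $z\in G$, the differentials $du_p(z)$, over those $p$ with $z\in W_p$, are linearly independent.

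Condition (T2) is analogous to Katz's traversal genericity [Ka]. We achieve it by moving the blocks and keeping the flow fixed.

### 1.3 New results

**Theorem A.** *Let $\phi$ be a $C^1$ flow on a closed smooth manifold $X$.*

1. *For every transverse block system there is a homeomorphism $H:B\mathcal L\to X$ that is the identity on $N$, satisfies $H(B\mathcal L_A)=X_A$ for every down-set $A$, and is filtered homotopic to $\operatorname{Ev}$.*
2. *Every Morse decomposition has arbitrarily tight transverse block systems.*
3. *Suppose that $\phi$ is $C^\infty$ and commutes with a smooth action of a compact Lie group preserving each $S_p$. Then the blocks in (2) can be chosen invariant, with $H$ equivariant.*

For gradient flows it suffices to give the blocks of [KN, Theorem 1.9] independent parameters.

**Corollary B.** *Let $f$ be a smooth function on a closed Riemannian manifold whose critical set has finitely many components $S_p$. Order them by the negative gradient flow. Fix small disjoint neighbourhoods $O_p$ of the $S_p$ and a small $\mu>0$. For all small $\epsilon>0$ and almost all $(\epsilon_p)\in(0,\epsilon)^n$, the sets*
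$$N_p=O_p\cap\{f\ge f(S_p)-\epsilon,\quad f+\mu\|\nabla f\|^2\le f(S_p)+\epsilon_p\}$$
*form a transverse block system. Hence $B\mathcal L\cong X$.*

*If the data are analytic, these blocks satisfy the hypotheses of [KN], and $H$ can be chosen subanalytic. The barycentric subdivision of the prismatic cell complex of [KN, Lemma 2.13] is then PL homeomorphic to any subanalytic triangulation of $X$.*

The homotopy type can be recovered with no regularity at all.

**Theorem C.** *Every Morse decomposition of a continuous flow on a compact metric space has arbitrarily tight block systems for which $\operatorname{Ev}$ is a filtered homotopy equivalence.*

The theorem of [KN] covers all tight subanalytic block systems, whereas we choose ours. A choice is necessary, even for an analytic Morse function.

**Theorem D.** *Consider the negative gradient flow of $f=\sum_{i=1}^4 i\,x_i^2$ on the round $\mathbb{RP}^3=S^3/\pm1$. There are arbitrarily tight block systems of each of the following kinds.*

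1. *The blocks satisfy all the hypotheses of [KN], but $B\mathcal L$ is not homeomorphic to $\mathbb{RP}^3$.*
2. *The blocks are smooth manifolds with corners and satisfy all those hypotheses except subanalyticity, but $B\mathcal L$ is not homotopy equivalent to any CW complex.*

**Method.** Over a wall, $B\mathcal L$ contains simplices of dimension at least two, which evaluation collapses onto orbit segments. We lay them flat beside the wall. The difficulty is to do this compatibly where many walls meet. We regard barycentric coordinates as a probability measure on $\{1,\dots,n\}$, and we push away from the $p$-th wall by the potential of that measure at $p$. Inverting the resulting map is exactly a one-dimensional obstacle problem, which has a unique solution.

The correspondence between measures and convex potentials is classical; see Chacon and Walsh [CW]. Shearing a multivalued graph onto its base is suggested by Minty's parametrisation of monotone graphs [M].

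## 2. A model for the classifying space

In §§2–4, $X$ is a compact metric space with a continuous flow and a block system. By (B1) and compactness, there is $T>0$ such that every orbit segment of duration $T$ meets $N^\circ$. Put
$$L(z)=\{p:\gamma(z)\cap N_p\neq\emptyset\},\qquad Z_p=\{z:p\in L(z)\}.$$

**Lemma 2.1.** *Let $z\in G$, $a=\min L(z)$ and $b=\max L(z)$. The passage $\gamma(z)$ has duration less than $T$, runs from $N_b$ to $N_a$, and meets each block at most once. We have $a<b$ and $s_a(z)=s_b(z)=1$. For $a<p<b$, we have $s_p(z)=0$ if $p\in L(z)$, and $s_p(z)=-1$ otherwise.*

*Proof.* By maximality, the first point of the passage lies in a block and is preceded by interior points of that block. The last point lies in a block and is followed by interior points of it. By (B2), these blocks differ and no block is met twice. By (B3), they are $N_b$ and $N_a$, and the orbit can meet a block with label in $(a,b)$ only along the passage. ∎

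The pairs $(z,t)$ such that $t=0$, or the orbit of $z$ stays in $G$ between times $0$ and $t$, form a compact set. Imposing $\phi_tz\in N_p$ gives the graph of a function $\tau_p:Z_p\to(-T,T)$. Hence $Z_p$ is compact and $\tau_p$ is continuous. Since $\{s_p=1\}$ is open, $K_p$ and $W_p=Z_p\cap\{s_p=0\}$ are compact.

Likewise, the nerve of $\mathcal L$ is compact in each degree and empty in degrees at least $n$. So $B\mathcal L$ is compact. Its continuous injection into the space of probability measures on $X$, with the weak topology, is therefore an embedding. In particular, a map $\sum c_i[y_i]$ into $B\mathcal L$ is continuous if each coefficient $c_i$ is continuous and each $y_i$ is continuous where $c_i>0$.

**Lemma 2.2.** *There is a continuous function $h:X\to[1,n]$ that equals $p$ on $N_p$, is nonincreasing along orbits, and is strictly decreasing along orbits in $X\setminus N$.*

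*Proof.* For $1\le i<n$, let $X_i^-$ be the forward saturation of $N_1\cup\dots\cup N_i$, and let $X_i^+$ be the backward saturation of $N_{i+1}\cup\dots\cup N_n$. By (B3) they are disjoint. By (B3) and the choice of $T$, it suffices to flow for time at most $T$ in forming them. So they are compact. Define
$$m_i^\mp(z)=\max_{0\le t\le T}(1+t)\operatorname{dist}(\phi_{\pm t}z,X_i^\mp),\qquad h_i=\frac{m_i^-}{m_i^-+m_i^+}.$$
Then $h_i$ is continuous, equals $0$ on $X_i^-$, and equals $1$ on $X_i^+$.

If $z$ lies in $D_i=X\setminus(X_i^-\cup X_i^+)$, then $\phi_{\pm t}z\in X_i^\mp$ for all $t\geq T$. The factor $1+t$ therefore makes $m_i^-$ strictly decreasing and $m_i^+$ strictly increasing along orbits in $D_i$. So $h_i$ is strictly decreasing there.

Put $h=1+\sum h_i$. If $z\notin N$, let $N_p$ be the last block visited before $z$ and $N_q$ the first visited after it. By (B2) and (B3), $q<p$ and $z\in D_q$. ∎

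We call $h$ the *height*. Two distinct points of one orbit have the same height only if the segment between them lies in a single block. In particular, $h$ is injective on each passage.

Let $\Delta$ be the simplex of probability vectors on $P$, and write $\bar\lambda=\sum p\lambda_p$. Define the compact space
$$\mathcal B=\{(z,\lambda)\in X\times\Delta:\ \operatorname{supp}\lambda\subset L(z),\ \bar\lambda=h(z)\}.$$
The map $(z,\lambda)\mapsto\sum\lambda_p[\phi_{\tau_p(z)}z]$ is a continuous bijection $\mathcal B\to B\mathcal L$, hence a homeomorphism. We identify the two spaces. The pairs in which $\lambda$ is a vertex of $\Delta$ form the object space $N$.

Let $e(z,\lambda)=z$. The formula $\phi_{r\sum\lambda_p\tau_p(z)}(z)$, for $0\le r\le1$, is a homotopy from $e$ to $\operatorname{Ev}$. It stays between the first and last points of the convex combination, so it is filtered.

Define the *potential*
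$$g_p(\lambda)=\sum_q\lambda_q|p-q|-|p-\bar\lambda|.$$
Then $0\le g_p\le n$. Moreover, $g_p(\lambda)>0$ exactly when $\min\operatorname{supp}\lambda<p<\max\operatorname{supp}\lambda$.

**Lemma 2.3.** *Suppose $\lambda\in\Delta$ is not a vertex. The orbit of $x$ contains a point $z$ with $(z,\lambda)\in\mathcal B$ if and only if, for every $p$,*
$$\lambda_p>0\Rightarrow s_p(x)\ge0,\qquad g_p(\lambda)>0\Rightarrow s_p(x)\le0.\tag{1}$$
*The point $z$ is then unique.*

*Proof.* Let $q_-<q_+$ be the extreme labels of $\operatorname{supp}\lambda$. Necessity follows from Lemma 2.1.

Conversely, assume (1). The orbit segment from the last point in $N_{q_+}$ to the first point in $N_{q_-}$ meets no block interior. It meets every block with label in $\operatorname{supp}\lambda$, and it contains all points of the orbit with height in $(q_-,q_+)$. Exactly one of these has height $\bar\lambda$. ∎

## 3. The obstacle problem

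**Lemma 3.1.** *Let $w\in[0,\infty)^n$ and $t\in\mathbb R$. There is at most one $\lambda\in\Delta$ with $\bar\lambda=t$ such that*
$$g_p(\lambda)\le w_p\ \text{ for all }p,\quad\text{with equality whenever }\lambda_p>0.\tag{2}$$
*If $w_a=w_b=0$ and $a<t<b$, a solution exists and is supported in $[a,b]$.*

*Proof.* Let $\lambda,\lambda'$ be two solutions and put $\nu=\lambda-\lambda'$. By (2), both $\lambda_p(g_p(\lambda)-g_p(\lambda'))$ and $\lambda'_p(g_p(\lambda')-g_p(\lambda))$ are nonnegative. Since the means agree,
$$0\le\sum_p\nu_p\big(g_p(\lambda)-g_p(\lambda')\big)=\sum_{p,q}\nu_p\nu_q|p-q|=-2\sum_k\Big(\sum_{p\le k}\nu_p\Big)^2.$$
The last equality uses $|p-q|=\sum_k(\mathbf 1_{p\le k}-\mathbf 1_{q\le k})^2$ and $\sum\nu_p=0$. Hence $\nu=0$.

For existence, let $\Pi$ be the function on $[a,b]$ whose graph is the lower convex hull of the points $(p,|p-t|+w_p)$ for $a\le p\le b$. Then $\Pi(x)\ge|x-t|$, with equality at $a$ and $b$. Its slopes therefore lie in $[-1,1]$. Extending it by $|x-t|$ gives a convex function on $\mathbb R$.

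Let $2\lambda_p$ be the jump in the slope of $\Pi$ at $p$. Then $\lambda\in\Delta$ is supported in $[a,b]$, and $\Pi(x)-\sum\lambda_q|x-q|$ is constant. This constant equals $\bar\lambda-t$ near $+\infty$ and $t-\bar\lambda$ near $-\infty$. So it is zero, and $\bar\lambda=t$.

Thus $g_p(\lambda)=\Pi(p)-|p-t|\le w_p$. Equality holds wherever the slope jumps, because the vertices of the hull are among the given points. ∎

## 4. The homeomorphism

We use only the following topological consequence of transversality.

**Definition 4.1.** A block system is *collared* if there are $\delta>0$ and open embeddings
$$c_p:K_p\times(-\delta,\delta)\times\mathbb R\to X,\qquad c_p(k,0,0)=k,\quad c_p(k,u,t)=\phi_t\,c_p(k,u,0),$$
with the properties below. Here $U_p$ is the image of $c_p$, and $u_p:U_p\to(-\delta,\delta)$ is the middle coordinate.

- **(C1)** On $U_p$, the sign of $u_p$ is $s_p$.
- **(C2)** If $q\ne p$ and $k_0\in K_p\cap W_q$, then $u_q(c_p(k,u,0))=u_q(k)$ for all $(k,u)$ near $(k_0,0)$.

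**Theorem 4.2.** *The conclusion of Theorem A(1) holds for every collared block system of a continuous flow on a compact metric space.*

*Proof.* For $0\le\vartheta<\delta/2$, put
$$\sigma_\vartheta(u)=u-\max(0,\vartheta-|u|/2).$$
This is an increasing homeomorphism of $(-\delta,\delta)$. It sends $0$ to $-\vartheta$ and moves only points with $|u|<2\vartheta$.

Let $\Phi^p_\vartheta:X\to X$ apply $\sigma_\vartheta$ to the middle coordinate on $U_p$ and be the identity elsewhere. For $\theta\in[0,\delta/2)^n$, put
$$\Phi_\theta=\Phi^1_{\theta_1}\circ\dots\circ\Phi^n_{\theta_n}.$$
This is a bijection commuting with the flow. It need not be continuous everywhere, and its factors need not commute with each other.

Define the *clearance* $d_p$, which is constant on orbits, by
$$d_p(x)=\begin{cases}0&\text{if }s_p(x)\ge0,\\ -u_p(x)&\text{if }s_p(x)=-1\text{ and }x\in U_p,\\ \delta&\text{otherwise.}\end{cases}$$
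Thus $d_p(x)=0$ exactly when the orbit of $x$ meets $N_p$. On $U_p$ we have $d_p=\max(0,-u_p)$.

**Step 1: the local form of $\Phi_\theta$.** Fix $z_0\in G$. Let $a<b$ be the extreme elements of $L(z_0)$, and put $J=L(z_0)\setminus\{a,b\}$. Choose $t_-<0<t_+$ with $\phi_{t_-}z_0\in N_b^\circ$ and $\phi_{t_+}z_0\in N_a^\circ$. Write $\Theta_\eta$ for the set of $\theta\in[0,\eta]^n$ supported in $(a,b)$.

We claim that there are an open neighbourhood $V$ of $z_0$ and $\eta\in(0,\delta/2)$ such that the maps $(\theta,z)\mapsto z'=\Phi_\theta^{\pm1}(z)$ are continuous on $\Theta_\eta\times V$ and satisfy:

- (i) $\phi_{t_-}z'\in N_b^\circ$ and $\phi_{t_+}z'\in N_a^\circ$.
- (ii) For $p\in J$, we have $z,z'\in U_p$ and $u_p(z')=\sigma_{\theta_p}^{\pm1}(u_p(z))$.
- (iii) For $p\in(a,b)\setminus J$, we have $d_p(z')>2\eta$.

First let $p\in(a,b)\setminus J$. Then $d_p$ is bounded away from zero near $z_0$. Otherwise there would be $z_i\to z_0$ and times $t_i$ with $\operatorname{dist}(\phi_{t_i}z_i,N_p)\to0$. The heights of these points tend to $p\in(a,b)$, so eventually $t_i\in[t_-,t_+]$. In the limit, the orbit of $z_0$ would meet $N_p$, contradicting Lemma 2.1. Hence, for small $\eta$, we have $d_p>2\eta$ near $z_0$, and $\Phi^p_{\theta_p}$ is the identity there.

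Now let $p\in J$. Then $z_0\in W_p\subset U_p$. So $(\vartheta,z)\mapsto(\Phi^p_\vartheta)^{\pm1}z$ is continuous near $(0,z_0)$ and is the identity at $\vartheta=0$. By (C2), near $(0,z_0)$ it preserves $u_q$ for every $q\in J\setminus\{p\}$.

Composing these finitely many maps and shrinking $V$ and $\eta$ proves the claim. Taking $\theta=0$ shows that (i) and (iii) also hold for $z$ itself. In particular, $L(z)\subset[a,b]$ for $z\in V$.

Cover $G$ by finitely many such sets $V$. Choose $\kappa_0>0$ such that $n\kappa_0$ is at most each of the corresponding numbers $\eta$. In Steps 2 and 3, fix $0<\kappa\le\kappa_0$.

**Step 2: condition (1) becomes the obstacle problem.** Take one of the sets $V$, with its data $a,b,J,\eta$. Let $\lambda$ be supported in $[a,b]$, so that $\theta=\kappa g(\lambda)$ lies in $\Theta_\eta$. Suppose $y=\Phi_\theta(x)$, where $x\in V$ or $y\in V$. We claim that $(x,\lambda)$ satisfies (1) if and only if
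$$\kappa g_p(\lambda)\le d_p(y)\ \text{ for all }p,\quad\text{with equality whenever }\lambda_p>0.\tag{3}$$
We check this one label at a time.

- If $p\notin[a,b]$, then $\lambda_p=g_p(\lambda)=0$. Both conditions hold.
- If $p\in\{a,b\}$, then $g_p(\lambda)=0$, $s_p(x)=1$ and $d_p(y)=0$. Both conditions hold.
- If $p\in(a,b)\setminus J$, then $s_p(x)=-1$ and $d_p(y)>\theta_p$. Both conditions say that $\lambda_p=0$.
- If $p\in J$, then (ii) gives
$$s_p(x)\ge0\iff u_p(y)\ge-\theta_p\iff d_p(y)\le\theta_p.$$
When $\theta_p>0$, it also gives
$$s_p(x)\le0\iff u_p(y)\le-\theta_p\iff d_p(y)\ge\theta_p.$$
When $\theta_p=0$, the inequality $d_p(y)\ge\theta_p$ is automatic. So the two conditions agree.

**Step 3: the bijection.** Let $(z,\lambda)\in\mathcal B$. If $\lambda$ is a vertex, put $H_\kappa(z,\lambda)=z$. Otherwise put
$$H_\kappa(z,\lambda)=\text{the point of height }\bar\lambda\text{ on the orbit of }\Phi_{\kappa g(\lambda)}(z).$$

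To see that this makes sense, let $q_-<q_+$ be the extreme labels of $\operatorname{supp}\lambda$. The point $z$ lies in $G$, hence in some $V$. By Lemma 2.3 and Step 2, the new orbit satisfies (3). It therefore meets $N_{q_+}$ and $N_{q_-}$ and misses every block with label strictly between them. So it has exactly one point of height $\bar\lambda$. Moreover:

$(*)$ *The point $H_\kappa(z,\lambda)$ lies outside $N$. The last block before it is $N_{q_+}$, and the first block after it is $N_{q_-}$.*

It remains to show that each $y\in X\setminus N$ has exactly one preimage.

Suppose $H_\kappa(z,\lambda)=y$. Then $\lambda$ solves (2) with $t=h(y)$ and $w_p=d_p(y)/\kappa$. By Lemma 3.1, $y$ determines $\lambda$. The point $z$ lies on the orbit of $\Phi_{\kappa g(\lambda)}^{-1}(y)$, so Lemma 2.3 determines it too.

For existence, choose $V\ni y$. Then $a<h(y)<b$ and $d_a(y)=d_b(y)=0$. Lemma 3.1 gives a solution $\lambda$ of (3), supported in $[a,b]$, with $\bar\lambda=h(y)$.

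This $\lambda$ is not a vertex. If it were the vertex $p$, then $d_p(y)=0$ and $h(y)=p$, so the orbit of $y$ would meet $N_p$ at the height of $y$. This is impossible for $y\notin N$.

By Step 2 and Lemma 2.3, the orbit of $\Phi_{\kappa g(\lambda)}^{-1}(y)$ contains a point $z$ with $(z,\lambda)\in\mathcal B$. Then $H_\kappa(z,\lambda)=y$.

**Step 4: continuity.** Put $H_0=e$. We show that $H_\kappa(z,\lambda)$ is continuous on $[0,\kappa_0]\times\mathcal B$. Suppose
$$(\kappa_i,z_i,\lambda^i)\to(\kappa,z,\lambda),\qquad y_i=H_{\kappa_i}(z_i,\lambda^i)\to y.$$
By compactness it suffices to prove that $y=H_\kappa(z,\lambda)$. This is clear if $\kappa_i=0$ infinitely often, or if $\lambda^i$ is a vertex infinitely often. So assume that neither occurs for any $i$. Then $z_i,y_i\in G$, and hence $z,y\in G$.

Choose $V\ni z$. For large $i$ we have $z_i\in V$ and $a<h(y_i)<b$. By (i),
$$y_i=\phi_{t_i}\Phi_{\kappa_ig(\lambda^i)}(z_i)\quad\text{with }t_i\in[t_-,t_+].\tag{4}$$
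By the continuity in Step 1, $y$ lies on the orbit of $\Phi_{\kappa g(\lambda)}(z)$. Also $h(y)=\bar\lambda=h(z)$. If $\kappa>0$ and $\lambda$ is not a vertex, this gives $y=H_\kappa(z,\lambda)$.

In the remaining cases $\kappa g(\lambda)=0$, and we must show that $y=z$. If not, $y$ and $z$ are the ends of an orbit segment in some $N_p$. By (B2), the interior of this segment lies in $N_p^\circ$.

Suppose $z$ comes first. For large $i$, the forward orbit of $z_i$ meets $N_p^\circ$, so $L(z_i)\subset[p,n]$. As $\lambda^i$ is not a vertex, $h(y_i)=\bar\lambda^i>p$. But the backward orbit of $y_i$ meets $N_p^\circ$, so $h(y_i)\le p$. This is a contradiction. The case where $y$ comes first is symmetric.

**Step 5: conclusion.** For $\kappa>0$, the map $H_\kappa$ is a continuous bijection between compact Hausdorff spaces, hence a homeomorphism. It is the identity on $N$.

By (B3), a point lies in $X_A$ exactly when the last block at or before it has label in $A$. Also, $\operatorname{supp}\lambda$ is a $\preceq$-chain for $(z,\lambda)\in\mathcal B$. So $(*)$ gives $H_\kappa(B\mathcal L_A)=X_A$.

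Finally, letting $\kappa$ decrease to $0$ gives a filtered homotopy to $e$, which is filtered homotopic to $\operatorname{Ev}$. ∎

## 5. Proofs of Theorem A and Corollary B

### 5.1 Transverse systems are collared

We compose local pushes using a partition of unity, as in Connelly's proof of the collaring theorem [Cn]. This avoids integrating a vector field that is merely continuous.

Fix $p$. The rim $K_p$ is the zero set of $u_p$ on $\Sigma_p$. By (T2), it is a compact $C^1$ hypersurface of $\Sigma_p$.

Let $k\in K_p$. The functions $u_q$ with $k\in W_q$ are constant on orbits, so their restrictions to $\Sigma_p$ have independent differentials at $k$. Choose a chart of $\Sigma_p$ at $k$ that has these functions among its coordinates and misses all other walls. Cover $K_p$ by finitely many such charts $Q_1,\dots,Q_l$.

Let $\psi^j_r$ be translation by $r$ in the coordinate $u_p$ of $Q_j$. Take a $C^1$ partition of unity $(\rho_j)$ on $K_p$ with $\operatorname{supp}\rho_j\subset Q_j$. For small $|u|$, define
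$$c(k,u)=\psi^1_{u\rho_1(k)}\circ\dots\circ\psi^l_{u\rho_l(k)}(k),$$
omitting factors with $\rho_j(k)=0$. This is a $C^1$ map with $c(k,0)=k$ and $u_p(c(k,u))=u$. Its derivative is therefore invertible along $K_p\times\{0\}$. For small $\delta$, it is an open embedding of $K_p\times(-\delta,\delta)$ into $\Sigma_p$.

Put $c_p(k,u,t)=\phi_tc(k,u)$. By (T1), this is an open embedding satisfying (C1).

Suppose $k_0\in K_p\cap W_q$ with $q\neq p$. Near $k_0$, only factors with $k_0\in\operatorname{supp}\rho_j$ occur. Their charts meet $W_q$, so they have $u_q$ as a coordinate, and these factors preserve it. This proves (C2). Theorem A(1) now follows from Theorem 4.2.

Suppose in addition that the data are $C^\infty$ and invariant under a compact Lie group. Take smooth functions $\rho_j$ on $\Sigma_p$, compactly supported in $Q_j$, with sum $1$ near $K_p$. Let $\xi=\sum\rho_j\,\partial/\partial u_p$, with the $j$-th term computed in $Q_j$. Then $\xi u_p=1$ near $K_p$, and $\xi u_q=0$ near $K_p\cap W_q$ for $q\ne p$. These compact sets are invariant, so both properties survive averaging $\xi$ over the group.

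The flow of the averaged field gives an equivariant collar $c$. With an invariant metric, the height $h$ is invariant. The formula in Step 3 then shows that $H_\kappa$ is equivariant.

### 5.2 Constructing blocks

We use Conley's theorem on Lyapunov functions [Co, Chapter II] in the following form. Given a Morse decomposition and a linear extension of its order, there is a continuous function that takes the value $i$ on the $i$-th Morse set and strictly decreases along every orbit outside the Morse sets.

If $q\not\preceq p$, some linear extension places $p$ below $q$. The corresponding function shows that no orbit runs from a small neighbourhood of $S_p$ to a small neighbourhood of $S_q$. So all sufficiently small disjoint open neighbourhoods $O_p\supset S_p$ satisfy (B3). Fix such neighbourhoods.

Call a continuous function *crossing* if it vanishes at most once along each orbit and changes there from positive to negative. For a $C^1$ flow, a $C^1$ function $\alpha$ is crossing if its derivative $\dot\alpha$ along the flow is negative on $\{\alpha=0\}$. We then call it *regularly crossing*. This condition is open in the $C^1$ topology.

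**Lemma 5.1.** *Let $\alpha_p,\beta_p$ be crossing functions with $\alpha_p>0>\beta_p$ on $S_p$. Suppose that each set*
$$N_p=O_p\cap\{\alpha_p\ge0\ge\beta_p\}$$
*is compact. Then $(N_p)$ is a block system. If the functions are regularly crossing, then (T1) holds with $\Sigma_p=O_p\cap\{\alpha_p=0\}$ and $u_p=-\beta_p|_{\Sigma_p}$.*

*Proof.* Since $S_p\subset N_p^\circ\subset O_p$, we have (B1) and (B3). Along an orbit, the inequalities $\alpha_p\ge0\ge\beta_p$ hold on an interval and are strict in its interior. The set $N_p$ is open and closed in $\{\alpha_p\ge0\ge\beta_p\}$. This gives (B2).

On $K_p$ both functions vanish, so $K_p\subset\Sigma_p$. Let $v\in\Sigma_p$. If $\beta_p(v)<0$, the orbit lies in $N_p^\circ$ just before $v$. If $\beta_p(v)\ge0$, then $\beta_p>0$ before $v$ and $\alpha_p<0$ after $v$. The orbit then meets $N_p$ only at $v$ if $\beta_p(v)=0$, and misses it if $\beta_p(v)>0$. ∎

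**Lemma 5.2.** *In the regularly crossing case, an arbitrarily $C^1$-small change of the $\beta_p$ achieves the following condition, which implies (T2):*

$(\mathrm R)$ *For each nonempty $J\subset P$, zero is a regular value of $(u_q)_{q\in J}$ on $\bigcap_{q\in J}\phi_{\mathbb R}(\Sigma_q)$.*

*If the flow and the functions are $C^\infty$, then the functions $\beta_p-r_p$ achieve $(\mathrm R)$ for almost every $r\in\mathbb R^n$.*

*Proof.* Subtracting $r_p$ from $\beta_p$ leaves $\Sigma_p$ unchanged and adds $r_p$ to $u_p$. So the smooth case is Sard's theorem.

In the $C^1$ case, choose $\beta_1,\dots,\beta_n$ in turn. Suppose the condition holds for all $J\subset\{1,\dots,p-1\}$. For each such $J$, including $J=\emptyset$, the common zero set $M_J\subset\Sigma_p$ of the $u_q$ with $q\in J$ is a $C^1$ submanifold. It suffices to make zero a regular value of every $\beta_p|_{M_J}$.

Cover $M_J$ by countably many compact subsets, each inside a submanifold chart. On one such subset, the required condition is $C^1$-open. It is also dense: make $\beta_p$ smooth in that chart near the subset, and then add a small constant given by Sard's theorem. Baire's theorem in $C^1(X)$ finishes the proof. ∎

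**Proof of Theorem A(2) and A(3).** Let $\ell$ be a Lyapunov function as above with $\ell(S_p)=p$. Then $f=\int_0^1\ell\circ\phi_t\,dt$ is another. The compact sets
$$M_p(r)=\{f\ge p-r,\quad f\circ\phi_{-1}\le p+r\}\tag{5}$$
decrease to $S_p$ as $r\to0$. Choose $0<\epsilon<1/4$ with $M_p(3\epsilon)\subset O_p$ for all $p$.

Let $\ell'$ be a smooth uniform approximation to $\ell$, and put $F=\int_0^1\ell'\circ\phi_t\,dt$. The function $F$ is as smooth as the flow, and $\dot F=\ell'\circ\phi_1-\ell'$.

On the compact set $\{\operatorname{dist}(f,\mathbb Z)\ge\epsilon/2\}$, the function $\ell\circ\phi_1-\ell$ is negative. So a sufficiently close approximation gives $|F-f|<\epsilon/2$ everywhere and $\dot F<0$ on $\{\operatorname{dist}(F,\mathbb Z)\ge\epsilon\}$. For $\epsilon_p\in(\epsilon,2\epsilon)$, the functions
$$\alpha_p=F-p+\epsilon,\qquad\beta_p=F\circ\phi_{-1}-p-\epsilon_p$$
are then regularly crossing. They satisfy $\alpha_p>0>\beta_p$ on $S_p$, and $\{\alpha_p\ge0\ge\beta_p\}\subset M_p(3\epsilon)$. These properties persist under $C^1$-small changes of $\beta_p$. Lemmas 5.1 and 5.2 give (2).

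For (3), choose the $O_p$ invariant and average $\ell$ and $\ell'$ over the group. The smooth case of Lemma 5.2 changes only the constants $\epsilon_p$. So all the data remain invariant, and §5.1 applies. ∎

### 5.3 Proof of Corollary B

By Sard's theorem, $f$ is constant on each $S_p$. Limit sets of orbits are connected subsets of $\operatorname{Crit}f$, so the $S_p$ form a Morse decomposition.

Put $\hat f=f+\mu\|\nabla f\|^2$, where $2\mu\sup\|\operatorname{Hess}f\|<1$. As observed in [KN], both $f$ and $\hat f$ have negative derivative along the flow off $\operatorname{Crit}f$. The sets $\{f\ge c-\epsilon,\ \hat f\le c+\epsilon\}$ decrease to $\operatorname{Crit}f\cap f^{-1}(c)$ as $\epsilon\to0$. So for small $\epsilon$, Lemmas 5.1 and 5.2 apply to
$$\alpha_p=f-f(S_p)+\epsilon,\qquad\beta_p=\hat f-f(S_p)-\epsilon_p.$$
This proves the first assertion.

The block $N_p$ lies in $\{|f-f(S_p)|\le\epsilon\}$, and its boundary points with $\alpha_p>0$ flow immediately into its interior. Apart from subanalyticity, these are the remaining conditions of [KN, Definition 1.7].

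Now let the data be analytic. Each $N_p$ is open and closed in a compact semianalytic set, so it is subanalytic. Use the distance induced by an analytic embedding of $X$ in Euclidean space. The flow on bounded time intervals is definable in the o-minimal structure $\mathbb R_{\rm an}$. The formulas of §2 therefore show that $Z_p$, $\tau_p$, $h$ and $\mathcal B$ are definable.

In §5.1, choose analytic charts and subanalytic $C^1$ functions $\rho_j$. Then $c_p$ is definable on compact definable subsets of its domain. Formula (4), together with $h(y)=\bar\lambda$, describes the graph of $H_\kappa$ locally using only bounded times. By compactness, $H_\kappa$ is definable, hence subanalytic.

The prismatic complex of [KN, Lemma 2.13] is a regular cell complex. Its closed cells are images of convex polytopes under subanalytic embeddings into $\mathcal B$. Coning these cells in order of dimension gives a subanalytic homeomorphism from the barycentric subdivision to $\mathcal B$, and hence to $X$. Subanalytically homeomorphic compact polyhedra are PL homeomorphic, by Shiota and Yokoi [SY]. ∎

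## 6. Continuous flows: proof of Theorem C

The first step adapts Segal's partition-of-unity argument for open covers [Se].

**Lemma 6.1.** *If the interiors of the sets $Z_p$ cover $X$, then $\operatorname{Ev}$ is a filtered homotopy equivalence.*

*Proof.* Choose a partition of unity $(\rho_q)$ subordinate to these interiors. Define continuous maps $X\to B\mathcal L$ by
$$j_0(z)=\sum_q\rho_q(z)\,[\phi_{\tau_q(z)}z],\qquad j=j_0\circ\phi_T.$$
Since $|\tau_q|<T$, the combination $j(z)$ is supported on the forward orbit of $z$. So $j$ is filtered. Also, $\operatorname{Ev}j(z)=\phi_{r(z)}z$ for a continuous function $r>0$. Scaling $r$ to zero gives a filtered homotopy from $\operatorname{Ev}\circ j$ to the identity.

For the other composite, let $b=\sum\lambda_p[x_p]$ and $z=\operatorname{Ev}b$. For $-T\le t\le T$, put
$$R_t(b)=\sum_{p,q}\lambda_p\,\rho_q(\phi_tz)\,\big[\phi_{\max(\tau_p(z),\ t+\tau_q(\phi_tz))}z\big].$$

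On the time axis of the orbit of $z$, the intervals occupied by $\gamma(z)$ and $\gamma(\phi_tz)$ are equal or disjoint. If they are equal, every point in the sum lies in $\gamma(z)\cap N$. If the second is earlier, then $R_t(b)=b$. If it is later, then $R_t(b)=j_0(\phi_tz)$. In every case $R_t(b)\in B\mathcal L$.

The homotopy $R$ is continuous by the criterion in §2, and $R_{-T}=\mathrm{id}$ and $R_T=j\circ\operatorname{Ev}$. Every point in the sum lies at or after some $x_p$, so $R$ is filtered. ∎

It remains to construct such blocks. Take a continuous Lyapunov function $f$ with $f(S_p)=p$, and put $\hat f=f\circ\phi_{-1}$. With $M_p$ as in (5), choose $0<\epsilon<1/4$ such that $M_p(3\epsilon)\subset O_p$. By Lemma 5.1, the sets $C_p=M_p(\epsilon)$ form a block system. Attach a *flange* to each:
$$N_p=C_p\cup\{f=p-\epsilon,\ \hat f\le p+2\epsilon\}.$$
An orbit through a point of $N_p\setminus C_p$ meets $N_p$ only there. Hence $(N_p)$ is again a block system, and $N_p^\circ=C_p^\circ$.

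Let $z\in X$. Let $t\ge0$ be the first time at which $x=\phi_tz$ lies in some $C_p$. Choose $r>0$ such that $\phi_{[-r,t+r]}z$ misses every $C_q$ with $q\ne p$. The same holds for all $z'$ near $z$.

The segments $\phi_{[-r,t+r]}z'$ also meet $N_p$ for $z'$ near $z$. This is clear if the segment of $z$ meets $C_p^\circ$. Otherwise $f(x)=p-\epsilon$ and $\hat f(x)=p+\epsilon$. Nearby orbits then cross the level $f=p-\epsilon$ near $x$, where $\hat f<p+2\epsilon$.

Follow the segment of $z'$ from time $0$ to its nearest time in $N_p$. This shows that $z'\in Z_p$. So $z$ is interior to $Z_p$, and Lemma 6.1 proves Theorem C. ∎

## 7. The examples: proof of Theorem D

The flow on $X=\mathbb{RP}^3$ is $[x_i]\mapsto[e^{-2it}x_i]$, where $i=1,\dots,4$ is the coordinate index. The critical points are the coordinate points $o_1,\dots,o_4$, with $f(o_i)=i$. The level
$$\Sigma=f^{-1}(5/2)=\{3x_1^2+x_2^2=x_3^2+3x_4^2\}$$
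is a closed connected surface.

Start with a transverse system from Corollary B, with $\epsilon$ small. For $v\in\Sigma$ we have
$$\begin{aligned}2\in L(v)&\iff s_2(v)\ge0,&\qquad 1\in L(v)&\iff s_2(v)\le0,\\ 3\in L(v)&\iff s_3(v)\ge0,&\qquad 4\in L(v)&\iff s_3(v)\le0.\end{aligned}\tag{6}$$
Each of these conditions is closed on $\Sigma$, because the $Z_p$ are closed. The set $C=\Sigma\cap\{s_2=0\}$ is a compact smooth curve, possibly disconnected.

**The two walls meet.** Near $[0:1:1:0]$, use $(x_1,x_4)$ as coordinates on $\Sigma$. Consider a small square $0\le x_1,x_4\le r$, fixed before choosing $\epsilon$.

On the side $x_1=0$, orbits tend to $o_2$, so $s_2=1$. On the side $x_1=r$, they tend to $o_1$, and compactness gives $s_2=-1$ once $\epsilon$ is small. Similarly, $s_3=1$ on $x_4=0$ and $s_3=-1$ on $x_4=r$.

For $p=2,3$, the function $\operatorname{dist}(\cdot,\Sigma\cap\{s_p\le0\})-\operatorname{dist}(\cdot,\Sigma\cap\{s_p\ge0\})$ is continuous on $\Sigma$ and has sign $s_p$. The Poincaré–Miranda theorem gives a point $v_0$ with $s_2(v_0)=s_3(v_0)=0$. By (T2), $(u_2,u_3)$ are local coordinates on $\Sigma$ centred at $v_0$.

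**Proof of (1).** Add the flange $\{f=2-\epsilon,\ \hat f\le2+\epsilon\}$ to $N_2$. It lies in the exit level, so the hypotheses of [KN] still hold.

The old rim was nonempty and was cut out regularly by $\hat f=2+\epsilon_2$, with $\epsilon_2<\epsilon$. So the new rim contains a nonempty open subset of the surface $\{f=2-\epsilon\}$. By Lemma 2.1, this rim lies in $Z_1\cap(Z_3\cup Z_4)$. Since the $Z_p$ are closed, some disc $D^2$ in the rim lies in $Z_1\cap Z_b$ with $b=3$ or $b=4$.

The simplices with labels $1,2,b$ over this disc form a four-dimensional cell in $B\mathcal L$. Hence $B\mathcal L$ is not homeomorphic to $\mathbb{RP}^3$. ∎

**Proof of (2).** As in [CL], the obstruction is an accumulating set of intersections. Here it comes from the blocks alone.

*Construction.* Return to the transverse system. Identify the level $\{f=3-\epsilon\}$ with $\Sigma$ by the flow. Then $u_3=-\beta_3$ is defined on all of this surface and has sign $s_3$.

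Let $\zeta(s)=e^{-1/s^2}\sin(1/s)$, with $\zeta(0)=0$. The germ
$$(u_2,u_3)\mapsto(u_3,\ \zeta(u_3)-u_2)$$
at $v_0$ is an orientation-preserving local diffeomorphism. It therefore extends to a diffeomorphism $\Psi$ of $\Sigma$ supported in an arbitrarily small disc.

Fix a compactly supported smooth function $\chi$ on $\mathbb R$ with $\chi(0)=1$. For $v\in\{f=3-\epsilon\}$, put
$$\beta_3'(\phi_tv)=\beta_3(\phi_tv)+\chi(t)\big(u_3(v)-u_3(\Psi v)\big),$$
and put $\beta_3'=\beta_3$ elsewhere. If the disc is small, the added term and its derivative along the flow are uniformly small. So $\beta_3'$ is regularly crossing, and the new block still lies in $\{f\ge3-\epsilon,\ \hat f\le3+\epsilon\}$.

By Lemma 5.1 and §5.3, we obtain a block system satisfying the conditions of [KN] other than subanalyticity. Its third wall function is $u_3\circ\Psi$. This has zero as a regular value, so the blocks are smooth manifolds with corners. The equivalences (6) still hold.

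Parametrise $C$ near $v_0$ by the old coordinate $s=u_3$. The new function $s_3$ along this arc is the sign of $\zeta(s)$.

*The fundamental class does not lift.* Use singular homology with $\mathbb Z/2$ coefficients. We claim that $e_*:H_3(\mathcal B)\to H_3(X)$ is zero. Suppose otherwise.

The flow and the height identify $h^{-1}(2,3)$ with $\Sigma\times(2,3)$. Over this set, $\lambda$ is determined by its mean and the ratios
$$y_2=\frac{\lambda_2}{\lambda_1+\lambda_2},\qquad y_3=\frac{\lambda_3}{\lambda_3+\lambda_4}.$$
By (6), the preimage of $h^{-1}(2,3)$ in $\mathcal B$ is $Y\times(2,3)$, where
$$Y=\{(v,y_2,y_3)\in\Sigma\times[0,1]^2:\ y_p=1\text{ if }s_p(v)=1,\ \ y_p=0\text{ if }s_p(v)=-1\}.$$

Consider the open cover $\{h>2\}$, $\{h<3\}$ of $X$. Both members are proper open subsets of a connected $3$-manifold. So the Mayer–Vietoris map $H_3(X)\to H_2(\Sigma)$ is injective. By naturality, $H_2(Y)\to H_2(\Sigma)$ is nonzero.

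Let $Y'$ be obtained from $Y$ by forgetting $y_3$. It is $\Sigma$ cut along $C$, with $C\times[0,1]$ inserted, so it is a closed connected surface. Its fundamental class must therefore lie in the image of $H_2(Y)$.

Apply Mayer–Vietoris to the covers of $Y$ and $Y'$ by $\{y_2>0\}$ and $\{y_2<1\}$. The boundary of $[Y']$ is $[C]$. So $[C]$ lies in the image of $H_1(\widetilde C)$, where
$$\widetilde C=\{(v,y_3)\in C\times[0,1]:\ y_3=1\text{ if }s_3(v)=1,\ \ y_3=0\text{ if }s_3(v)=-1\}.$$

Consequently, finitely many paths in $\widetilde C$ have projections covering $C$. One of them passes over the points $s=1/k$ for infinitely many $k$, at times accumulating at some $t_*$. The projection of every small time interval around $t_*$ contains an arc $0\le s\le1/k$. On that arc $\zeta$ takes both signs. So $y_3$ takes both values $0$ and $1$ arbitrarily near $t_*$, contradicting continuity. This proves the claim.

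*Conclusion.* The fibres of $e$ are nonempty compact convex sets. By the Vietoris–Begle theorem, $e$ induces an isomorphism in Čech cohomology. If $\mathcal B$ had the homotopy type of a CW complex, its Čech and singular cohomology would agree. Then $e_*$ would be an isomorphism on $H_3(\,\cdot\,;\mathbb Z/2)$, contrary to the claim. ∎

**Remark on scope.** We do not claim that $\mathcal L$ determines the smooth structure of $X$, or that the homeomorphism exists for every continuous flow. We also do not extend the finite chain complexes of [KN, Theorems B and C] beyond the analytic case.

## References

- **[CJS]** R. L. Cohen, J. D. S. Jones and G. B. Segal, *Morse theory and classifying spaces*, preprint, 1995.
- **[CK]** L. Côté and Y. B. Kartal, *Equivariant Floer homotopy via Morse–Bott theory*, arXiv:2309.15089.
- **[CL]** M. E. Calle and F. Liu, *On the classifying space of a Morse flow category*, arXiv:2603.23695.
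- **[Cn]** R. Connelly, *A new proof of Brown's collaring theorem*, Proc. Amer. Math. Soc. 27 (1971).
- **[Co]** C. Conley, *Isolated Invariant Sets and the Morse Index*, CBMS Regional Conference Series 38, AMS, 1978.
- **[CW]** R. V. Chacon and J. B. Walsh, *One-dimensional potential embedding*, Séminaire de Probabilités X, Lecture Notes in Math. 511, 1976.
- **[F]** C. Fourel, *Morse flow categories as exit path categories*, arXiv:2605.27112.
- **[Ka]** G. Katz, *Causal holography of traversing flows*, arXiv:1409.0588.
- **[KN]** F. Kirwan and V. Nanda, *Landfall Geometry*, arXiv:2610.30993.
- **[M]** G. J. Minty, *Monotone (nonlinear) operators in Hilbert space*, Duke Math. J. 29 (1962).
- **[Se]** G. Segal, *Classifying spaces and spectral sequences*, Publ. Math. IHÉS 34 (1968).
- **[SY]** M. Shiota and M. Yokoi, *Triangulations of subanalytic sets and locally subanalytic manifolds*, Trans. Amer. Math. Soc. 286 (1984), 727–750.
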